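\documentclass{article}

\def \Z {{\mathbf Z}}
\def \Aut {{\bf Aut}}
\def \M {{\cal M}}

\title{\bf Divergent $\bf (p(n),q(n))$-averages \\ from Baire's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\large

\maketitle

\begin{abstract}
We give a short proof of the following theorem of Ryzhikov. When the gaps of integer sequences $p(n),q(n)$ tend to infinity, the averages
$$\frac 1 N \sum_{n=1}^N \mu(S^{p(n)}C\cap T^{q(n)}C)$$
diverge for some set $C$ and some automorphisms $S,T$ with simple singular spectrum. The proof combines one permutation of finite binary words with Baire's theorem, and uses neither rank-one constructions nor suspensions. The resulting $S,T$ are conjugate and have continuous spectrum, and the averages oscillate between the extreme values $0$ and $\mu(C)=1/2$. We also show that such oscillation is typical.
\end{abstract}

\section{Introduction}
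Frantzikinakis and Host \cite{F} proved that the averages of $S^nf\cdot T^{n^d}g$, $d\geq 2$, converge in $L_2$ for bounded $f,g$ whenever $S$ has zero entropy. They asked what happens for the pairs of exponents $n,n$ and $n^2,n^3$. Counterexamples for the first pair were found in \cite{A}, \cite{Ye}, \cite{R}. Pairs of polynomials of degree at least 5 were treated in \cite{Ye24}, and of degree at least 2 in \cite{K}.

Ryzhikov (\cite[Theorem 1]{R24}, see also \cite{R26}) showed that divergence requires only growing gaps, and that it occurs for automorphisms with simple singular spectrum, hence with zero entropy. He builds an infinite rank-one transformation, rearranges its towers stage by stage, inserts further stages to make the symmetric tensor powers spectrally simple, and passes to Poisson suspensions. We prove his theorem in the following slightly stronger form.

\vspace{3mm}
{\bf Theorem 1.} {\it Suppose that $p(n),q(n)$ are integers with
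$$p(n+1)-p(n)\to+\infty, \qquad q(n+1)-q(n)\to+\infty.$$
Then a standard non-atomic probability space $(X,\mu)$ carries conjugate automorphisms $S,T$ with simple singular continuous spectrum and a set $C$ of measure $1/2$ for which the averages
$$a_N(S,T,C)=\frac 1 N \sum_{n=1}^N \mu(S^{p(n)}C\cap T^{q(n)}C)$$
satisfy
$$\liminf_{N\to\infty} a_N(S,T,C)=0,\qquad \limsup_{N\to\infty} a_N(S,T,C)=\frac 1 2. \eqno (1)$$}

As usual, continuity of the spectrum refers to the functions with zero mean.

The idea is to obtain the spectrum and the divergence separately. Both are typical in the sense of Baire, so they occur together. To prove that divergence is typical, we need only approximate by Bernoulli shifts, and for them it is easy to control the averages.

The ingredients have the following origins.

-- Conjugating a Bernoulli shift so as to match the times $q(n)$ with the times $p(n)$ is the device of Frantzikinakis, Lesigne and Wierdl \cite[Lemma 4.1]{FLW}, whose examples have positive entropy. In \cite{R24} a similar matching is done with blocks of floors of a tower.

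-- Ryzhikov \cite{R21} used the density of Bernoulli shifts to show that a typical automorphism has infinite sequence entropy. We use this density in the same way.

-- That a typical automorphism has simple singular continuous spectrum is classical (Halmos, Rokhlin, Katok and Stepin; see \cite{H}, \cite{KS}). We include a proof for completeness.

What we add is the observation that the matching can be done by an arbitrarily small change of the conjugating map. Unlike the examples of \cite{R24}, ours are not explicit and are not presented as suspensions.

\section{Typical spectrum of the automorphism $S$}
{\bf The spaces.} Sets and maps are considered modulo null sets. Let $\Aut$ be the group of automorphisms of $(X,\mu)$ with the weak topology: $S_j\to S$ if $\mu(S_jA\,\Delta\, SA)\to 0$ for all measurable $A$. It is a Polish group. It acts continuously on the complete metric spaces
$$\M=\{C:\ \mu(C)=1/2\},\qquad H=\Big\{f\in L_2(\mu):\ \int f\,d\mu=0\Big\},$$
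where the distance in $\M$ is $\mu(C\,\Delta\, C')$, and $Sf=f\circ S^{-1}$. We use two textbook facts from \cite{H}.

\vspace{2mm}
{\bf Conjugacy lemma.} {\it The conjugates of any aperiodic automorphism are dense in $\Aut$.}

\vspace{2mm}
{\bf Weak approximation theorem.} {\it For $X=[0,1)$, the automorphisms that permute the dyadic intervals of some rank by translations are dense in $\Aut$.}

\vspace{2mm}
The next lemma is the classical fact mentioned above. It does not involve $p$ and $q$.

\vspace{2mm}
{\bf Lemma 1.} {\it For all pairs $(S,f)$ in some dense $G_\delta$-subset of $\Aut\times H$, the automorphism $S$ has simple singular continuous spectrum.}

\vspace{2mm}
Proof. Consider three conditions:

(a) the vectors $S^nf$, $n\in\Z$, span a dense subspace of $H$;

(b) $\liminf_{n\to\infty}\|S^nf-f\|=0$;

(c) $\liminf_{N\to\infty}\frac 1 N\sum_{n=1}^N|(S^nf,f)|^2=0$.

\noindent
Each defines a $G_\delta$-set, because $S^nf$ is continuous in $(S,f)$. (For (a), require that each vector of a countable dense set lie within $1/k$ of some linear combination of the $S^nf$, for every $k$.)

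If $S$ is isomorphic to an irrational rotation, then (b) holds for all $f$. Its eigenvalues are distinct, so (a) holds for the dense set of $f\in H$ whose coefficients in the eigenbasis of $H$ are all nonzero. If $S$ is isomorphic to a Bernoulli shift, then (c) holds for all $f$, by mixing. By the conjugacy lemma each of the three sets is dense, and by Baire's theorem so is their intersection.

Take $(S,f)$ in the intersection and let $\sigma$ be the spectral measure of $f$. By (a), $S$ acts on $H$ as multiplication by $z$ on $L_2(\sigma)$. By (c) and Wiener's lemma, $\sigma$ has no atoms. By (b), $z^{n_j}\to 1$ in $L_2(\sigma)$ for some $n_j\to\infty$, so the absolutely continuous part of $\sigma$ is zero by the Riemann--Lebesgue lemma. The constants add only the simple eigenvalue 1. The lemma is proved.

\section{Proof of the theorem}
We look for $T$ in the form $RSR^{-1}$. For $t\in\{0,1/2\}$ and integers $k\geq 1$, let $U(t,k)$ be the set of triples $(S,R,C)\in\Aut\times\Aut\times\M$ such that
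$$|a_N(S,RSR^{-1},C)-t|<1/k \quad\mbox{for some } N>k.$$
This set is open, since each $a_N$ is continuous.

\vspace{2mm}
{\bf Lemma 2.} {\it Each set $U(t,k)$ is dense.}

\vspace{2mm}
Proof. Given nonempty open sets $V_1,V_2\subset\Aut$ and $V_3\subset\M$, we find a point of $U(t,k)$ in $V_1\times V_2\times V_3$.

\vspace{2mm}
{\bf Passing to the shift.} By the conjugacy lemma, some $S\in V_1$ is isomorphic to the $(\frac12,\frac12)$-Bernoulli shift. So we may assume that $X=\{0,1\}^\Z$ with the fair coin measure and $(Sx)_i=x_{i-1}$.

Let $I\subset\Z$ be finite. A set {\it lives on $I$} if it depends only on the coordinates in $I$. An automorphism {\it lives on $I$} if it acts on the word $x|_I$ by a permutation of $\{0,1\}^I$ and keeps the other coordinates. Such an automorphism fixes every set living on a window disjoint from $I$.

Sets of measure $1/2$ living on finite windows are dense in $\M$. Automorphisms living on finite windows are dense in $\Aut$: this is the weak approximation theorem, with the binary digits labelled $x_0,x_1,x_{-1},x_2,\dots$. Choose $R\in V_2$ and $C\in V_3$ living on $I=[-m,m]$. Enlarging $m$, we may also assume that
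$$RW\in V_2\quad\mbox{for every $W$ that fixes all sets living on $I$.}\eqno (2)$$
Indeed, any sequence of such $W$ with $m\to\infty$ converges to the identity.

Put $D=R^{-1}C$. Put $E=C$ if $t=1/2$, and $E=X\setminus C$ if $t=0$. Then $D,E$ live on $I$ and have measure $1/2$, and $\mu(C\cap E)=t$.

\vspace{2mm}
{\bf The permutation $W$.} Choose $n_0\geq 1$ such that for $n>n_0$ the numbers $p(n)$, $q(n)$, $p(n+1)-p(n)$, $q(n+1)-q(n)$ all exceed $2m$. Fix $N>kn_0$ and consider the two families
$$S^{q(n)}D\quad (n_0<n\leq N),\qquad\qquad S^{p(n)}E\quad (n_0<n\leq N).$$
The sets of the first family live on the pairwise disjoint windows $q(n)+I$, and those of the second on the pairwise disjoint windows $p(n)+I$. All these windows lie in one finite interval $J$ to the right of $I$.

Thus each family consists of $N-n_0$ independent sets of measure $1/2$, and it cuts $\{0,1\}^J$ into $2^{N-n_0}$ cells of equal cardinality. Map each cell of the first family bijectively onto the corresponding cell of the second. This gives an automorphism $W$ living on $J$ such that
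$$WS^{q(n)}D=S^{p(n)}E,\qquad n_0<n\leq N.$$

Let $T=(RW)S(RW)^{-1}$. Since $W$ fixes $D$ and $R$ fixes $S^{p(n)}E$, for $n_0<n\leq N$ we get
$$T^{q(n)}C=RWS^{q(n)}W^{-1}D=RWS^{q(n)}D=RS^{p(n)}E=S^{p(n)}E.$$
For these $n$ we have $\mu(S^{p(n)}C\cap T^{q(n)}C)=\mu(C\cap E)=t$, whence
$$|a_N(S,T,C)-t|\leq n_0/N<1/k.$$
So the triple $(S,RW,C)$ lies in $U(t,k)$, and by (2) it lies in $V_1\times V_2\times V_3$. The lemma is proved.

\vspace{2mm}
{\bf Completion of the proof.} Apply Baire's theorem in the space of quadruples $(S,R,C,f)\in\Aut\times\Aut\times\M\times H$. It gives a quadruple for which $(S,f)$ belongs to the set from Lemma 1 and $(S,R,C)$ belongs to every $U(t,k)$. Then $S$ and its conjugate $T=RSR^{-1}$ have simple singular continuous spectrum, and both $0$ and $1/2$ are limit points of $a_N(S,T,C)$. Since $0\leq a_N\leq 1/2$, this is (1). Theorem 1 is proved.

\section{Typical divergence}
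For $p(n)=q(n)=n$, the averages of a typical pair $S,T$ converge for all bounded functions \cite[Theorem 1.2]{Rg}. With growing gaps the opposite holds.

\vspace{2mm}
{\bf Theorem 2.} {\it For $p,q$ as in Theorem 1, the triples $(S,T,C)$ satisfying {\rm (1)} form a dense $G_\delta$-subset of $\Aut\times\Aut\times\M$.}

\vspace{2mm}
Proof. Condition (1) says that for all $t\in\{0,1/2\}$ and $k\geq 1$ there is $N>k$ with $|a_N-t|<1/k$, so it defines a $G_\delta$-set. This set contains the image of the dense set $\bigcap_{t,k}U(t,k)$ under the continuous map $(S,R,C)\mapsto(S,RSR^{-1},C)$. The map has dense range, because aperiodic $S$ are dense and each of them has a dense conjugacy class. Hence that image is dense.

\end{document}
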